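\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\name}[1]{\textsc{#1}}

\begin{document}

\title{Undirected Hamiltonicity from a Single Determinant Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bj\"orklund's theorem that a Monte Carlo algorithm can decide Hamiltonicity of an $n$-vertex undirected graph in $O^*(1.657^n)$ time.

The algorithm adds up determinants of sums of randomly weighted adjacency matrices. Its correctness rests on one pairing of cycle covers, and its running time follows from the binomial theorem. The proof needs no dynamic programming, walks, matroids, or numerical optimization. The algorithm uses polynomial space as it stands. It also gives Bj\"orklund's bounds for graphs with a given independent set and for TSP with small integer weights.
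\end{abstract}

\section{Introduction}
The \name{Hamiltonicity} problem asks whether a graph $G=(V,E)$ on $n$ vertices has a cycle through all of its vertices. In its weighted form, the Traveling Salesman Problem (\name{TSP}), one wants the lightest such cycle. Bellman~\cite{B62} and Held and Karp~\cite{HK62} solved both in $O^*(2^n)$ time, where $O^*$ hides factors polynomial in the input length. The base $2$ stood until 2010, when Bj\"orklund~\cite{B14} proved the following theorem. Our purpose is to give it a simpler proof.

\begin{thm}\label{thm:gen}
\name{Hamiltonicity} of an undirected $n$-vertex graph can be decided by a Monte Carlo algorithm in $O^*(1.657^n)$ time and polynomial space. The algorithm never accepts a non-Hamiltonian graph, and it rejects a Hamiltonian graph with probability at most $2^{-n}$.
\end{thm}

The two companion results of~\cite{B14} come out of the same argument. The first gives $O^*(2^{n/2})$ time for bipartite graphs.

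\begin{thm}\label{thm:ind}
If an independent set of size $i$ is supplied with the graph, then Theorem~\ref{thm:gen} holds with the time bound $O^*(2^{n-i})$.
\end{thm}

\begin{thm}\label{thm:tsp}
For an undirected $n$-vertex graph with positive integer edge weights of sum $w$, the weight of an optimal \name{TSP} tour can be computed in $O^*(w\,1.657^n)$ time with error probability at most $2^{-n}$.
\end{thm}

\subsection{Previous Work}
Three routes to the bound $1.657^n$ are close to ours. All of them split the vertices at random and sieve a polynomial in characteristic two, a technique that goes back to Koutis~\cite{K08} and Williams~\cite{W09}.

Bj\"orklund~\cite{B14} removes half of the vertices and sums over cycle covers of the other half, in which every arc is labeled by a set. His matrix entries are sums over paths through the removed vertices. They are tabulated by dynamic programming and combined by a zeta transform. Polynomial space takes a second sieve, over walks.

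Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK17} sum over labeled walks that avoid a certain backtracking pattern. One has to generate these walks by a recurrence with several counters, and check that reversing a closed subwalk does not create the pattern. Abasi and Bshouty~\cite{AB14} recast this proof around a black-box test for multilinear monomials. The textbook version~\cite[Section~10.4]{CFK15} proves the weaker base $2^{3/4}$.

Eiben, Koana, and Wahlstr\"om~\cite{EKW25} prove an \emph{odd sieving} theorem, which detects a monomial whose variables of odd degree span a given linear matroid. They apply it to a determinant that enumerates paths, with a matroid built from the random split, and find $(s,t)$-paths of length at least $k$ in $O^*(1.66^k)$ time. Together with~\cite{B14}, this is the work closest to ours.

A different method, presented in Nederlof's survey~\cite{N26}, factorizes the matchings connectivity matrix and reaches the larger base $\sqrt3$. Very recently, Ajaykrishnan, Lokshtanov, Saurabh, and Xue~\cite{ALSX26} and Koana, Kumabe, and Nederlof~\cite{KKN26} obtained $2^{o(n)}$ time, even for directed graphs. These results imply Theorem~\ref{thm:gen}, but by a much longer road. They combine a sparsification lemma and a rank bound for the matchings connectivity matrix with the new subexponential algorithms for satisfiability.

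\subsection{Our Approach}
A determinant sums over cycle covers. In characteristic two and with symmetric weights, a cycle cancels against its reverse, unless it has length two and so is its own reverse. The whole difficulty is to get rid of these 2-cycles. If the two arcs of a 2-cycle carry different labels, it cancels too. But making labels distinct by inclusion--exclusion costs a factor two per label, so we want to leave many arcs blank.

We choose a vertex set $J$ and allow an arc to be blank only if it touches $J$. For each $v\in J$ we demand that the label $v$ appears on an arc at $v$. Then no 2-cycle is entirely blank. On a Hamiltonian cycle, on the other hand, every arc that enters $J$ can be blank. With $r$ such arcs we need a set $L$ of only $n-r$ labels, and the algorithm is the formula
\[
[t^r]\sum_{Y\subseteq L}\det\Bigl(t\mathbf A_0+\sum_{i\in Y}\mathbf A_i\Bigr),
\]
where each $\mathbf A_i$ is a weighted adjacency matrix of a subgraph of $G$.

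The algebraic principles are borrowed. The cycle reversal, the asymmetry at one special vertex, the sum of determinants, and the random split are from~\cite{B14}. So is the use of exponentially many splits, which is credited there to Williams and Kaski. Labeling only some of the edges, so that doubled edges drop out, is the idea of odd sieving~\cite{EKW25}. Our formula can be read as that sieve for one explicit transversal matroid, although we use none of the theory.

Our contribution is this particular labeling, which shortens both halves of the proof. First, all vertices stay in the matrix and its entries are linear forms. Hence there is nothing to tabulate, no walk to constrain, and no matroid to represent. Second, the cost depends only on $r$, whatever the size of $J$ and the number of edges inside either part. The analyses in~\cite{B14,BHKK17,AB14} estimate and optimize a product of binomial coefficients. Here that step becomes one use of the binomial theorem. The resulting base, $4(\sqrt2-1)$, is the known one.

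\subsection{Organization}
Section~\ref{sec:prel} defines a polynomial, shows that only Hamiltonian cycles contribute to it, and evaluates it in polynomial space. Section~\ref{sec:red} chooses $J$ and $r$ and proves Theorems~\ref{thm:gen} and~\ref{thm:ind}. The only outside result needed up to that point is the Schwartz--Zippel lemma. Section~\ref{sec:tsp} proves Theorem~\ref{thm:tsp}.

\section{Preliminaries}\label{sec:prel}
Let $G$ be simple, with $n\ge3$. We view each edge $\{u,v\}$ as two arcs $uv$ and $vu$. A \emph{cycle cover} is a set of $n$ arcs in which every vertex has one outgoing and one incoming arc. It splits into directed cycles, possibly of length two. The covers with a single cycle are the oriented Hamiltonian cycles of $G$. We write $[t^r]P$ for the coefficient of $t^r$ in $P$.

Fix a set $J\subseteq V$ and an integer $r$ with $0\le r\le n-|J|$. Let $L$ be a set of $n-r$ \emph{labels}, consisting of the vertices of $J$ and $n-r-|J|$ \emph{spare} labels. Let $0\notin L$ be one more symbol, the \emph{blank}. We say that
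\begin{itemize}
\item a label $v\in J$ \emph{fits} the arcs that have $v$ as an endpoint,
\item a spare label fits every arc, and
\item the blank fits the arcs that have at least one endpoint in $J$.
\end{itemize}
A \emph{labeling} of a cycle cover $C$ is a map $g:C\to L\cup\{0\}$ such that $g(a)$ fits $a$ for all $a\in C$. It is \emph{exact} if every label of $L$ is used exactly once, which leaves $r$ arcs blank.

Fix a vertex $s$. Take a variable $x_{a,i}$ for each arc $a$ and each $i\in L\cup\{0\}$, and identify $x_{uv,i}$ with $x_{vu,i}$ whenever $s\notin\{u,v\}$. The monomial of a labeled cover is $x(C,g)=\prod_{a\in C}x_{a,g(a)}$.

\begin{definition}
The polynomial $\Phi_{J,r}$ over $GF(2)$ is the sum of $x(C,g)$ over all cycle covers $C$ and all exact labelings $g$ of $C$.
\end{definition}

\subsection{Canceling the Non-Hamiltonian Covers}

\begin{lem}\label{lem:cancel}
The monomials of $\Phi_{J,r}$ are precisely the $x(H,g)$ with $H$ an oriented Hamiltonian cycle and $g$ an exact labeling of $H$.
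\end{lem}

\begin{proof}
Order the vertices arbitrarily. Given an exactly labeled cover with at least two cycles, find the first vertex that is not on the cycle through $s$. Reverse the cycle through that vertex, letting each arc carry its label or blank along. Fitting does not depend on direction, so the new labeling is exact. The monomial is unchanged, since the reversed cycle avoids $s$. The vertex sets of the cycles are also unchanged, so a second application restores the original.

This involution has no fixed point. At a fixed point, the reversed cycle would be a 2-cycle $\{uv,vu\}$ with $g(uv)=g(vu)$. No label is used twice, so both arcs would be blank. Then one of their endpoints, say $v$, lies in $J$, and the label $v$ must appear on an arc at $v$. But the only arcs of the cover at $v$ are the two blank ones. Hence the terms of non-Hamiltonian covers cancel in pairs.

The remaining terms are distinct. Indeed, $x(H,g)$ shows the $n$ edges of $H$ and the symbol on each, and its variables at $s$ show the orientation.
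\end{proof}

\subsection{Determinants and Inclusion--Exclusion}
For $i\in L\cup\{0\}$, define a matrix with rows and columns indexed by $V$:
\[
(\mathbf A_i)_{u,v}=
\begin{cases}
x_{uv,i} & \text{if $uv$ is an arc and $i$ fits it,}\\
0 & \text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:det}
In characteristic two,
\begin{equation}\label{eq:main}
\Phi_{J,r}=[t^r]\sum_{Y\subseteq L}\det\Bigl(t\mathbf A_0+\sum_{i\in Y}\mathbf A_i\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Expand the determinant for $Y$ over permutations. The signs disappear, and only permutations that are cycle covers contribute. Multiplying out the entries, we see that the coefficient of $t^r$ is the sum of $x(C,g)$ over the labeled covers that have $r$ blank arcs and use only labels from $Y$.

Thus a labeled cover with $r$ blank arcs that misses $j$ labels of $L$ is counted for $2^j$ sets $Y$. It survives if and only if $j=0$. Since it has $n-r=|L|$ nonblank arcs, this happens if and only if its labeling is exact.
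\end{proof}

\subsection{Testing for a Surviving Cycle}
The Schwartz--Zippel lemma~\cite{S80,Z79} states that a nonzero polynomial of total degree $d$ over a finite field $F$ vanishes at a uniformly random point with probability at most $d/|F|$. Let $F$ be the field of characteristic two with $2n\le|F|<4n$.

The procedure $\name{Test}(J,r)$ rejects at once if $r>n-|J|$. Otherwise it gives the variables independent uniform values in $F$, and accepts if (\ref{eq:main}) evaluates to a nonzero element.

\begin{lem}\label{lem:test}
$\name{Test}(J,r)$ runs in $O^*(2^{n-r})$ time and polynomial space. It never accepts a non-Hamiltonian graph. If some oriented Hamiltonian cycle has an exact labeling, it accepts with probability at least $1/2$.
\end{lem}

\begin{proof}
Go through the $2^{n-r}$ sets $Y$, keeping a running sum. Each determinant has degree at most $n$ in $t$, so its coefficient of $t^r$ is found by Gaussian elimination at $n+1$ values of $t$ and interpolation. By Lemma~\ref{lem:cancel}, $\Phi_{J,r}$ is zero if $G$ is not Hamiltonian, and is a nonzero polynomial of degree $n$ if some oriented Hamiltonian cycle has an exact labeling. Now apply the Schwartz--Zippel lemma.
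\end{proof}

\section{The Reduction}\label{sec:red}
It remains to choose $J$ and $r$. An arc $uv$ \emph{enters} $J$ if $u\notin J$ and $v\in J$.

\begin{lem}\label{lem:label}
If exactly $r$ arcs of an oriented Hamiltonian cycle $H$ enter $J$, then $r\le n-|J|$ and $H$ has an exact labeling.
\end{lem}

\begin{proof}
Leave the $r$ entering arcs blank. For each $v\in J$, put the label $v$ on the arc of $H$ that starts at $v$. These $|J|$ arcs start in $J$, so none of them is blank. Put the spare labels on the other $n-r-|J|$ arcs.
\end{proof}

\subsection{Warm-up: A Given Independent Set}
\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $J$ be the complement of the independent set. Every arc that starts outside $J$ enters $J$, so every oriented Hamiltonian cycle has exactly $i$ entering arcs. Run $\name{Test}(J,i)$ independently $n$ times and accept if any run does. Lemmas~\ref{lem:test} and~\ref{lem:label} give the claimed bounds.
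\end{proof}

\subsection{The General Case}
For $0\le r\le n/2$, put $p_r=2^{1-n}\binom{n}{2r}$.

\subsubsection{Algorithm}
Choose the $r$ that maximizes $2^rp_r$. Perform $\lceil 2n/p_r\rceil$ independent runs. In each run, draw a uniformly random subset $J\subseteq V$ and call $\name{Test}(J,r)$. Accept if any run does.

\subsubsection{Analysis}\label{sec:an}
\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By Lemma~\ref{lem:test}, the space is polynomial and there are no false positives.

Suppose that $H$ is an oriented Hamiltonian cycle. It enters $J$ as often as it leaves $J$. To specify a set $J$ with exactly $r$ entering arcs, we freely choose the $2r$ arcs of $H$ that cross between $J$ and $V\setminus J$, and whether $s\in J$. So there are $2\binom n{2r}$ such sets, and a run draws one with probability $p_r$. By Lemmas~\ref{lem:test} and~\ref{lem:label}, each run accepts with probability at least $p_r/2$. All runs fail with probability at most $(1-p_r/2)^{2n/p_r}\le e^{-n}$.

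The total time is $O^*(2^{n-r}/p_r)$. By the binomial theorem,
\[
\sum_{0\le j\le n/2}2^jp_j=\frac{(1+\sqrt2)^n+(1-\sqrt2)^n}{2^n}
\ge\frac12\Bigl(\frac{1+\sqrt2}{2}\Bigr)^n .
\]
The sum has at most $n$ terms and $2^rp_r$ is the largest. Therefore
\[
\frac{2^{n-r}}{p_r}=\frac{2^n}{2^rp_r}\le 2n\Bigl(\frac{4}{1+\sqrt2}\Bigr)^n,
\]
and $4/(1+\sqrt2)=4(\sqrt2-1)=1.6568\ldots<1.657$.
\end{proof}

\section{TSP with Small Integer Weights}\label{sec:tsp}
As in~\cite{KGK77,B14}, we record the weight of a tour in the exponent of a new indeterminate $y$. We use two standard facts. The determinant of an $n\times n$ matrix over a commutative ring can be computed with $n^{O(1)}$ additions, subtractions, and multiplications~\cite{Be84}. Two polynomials of degree at most $w$ over $F$ can be multiplied with $w(\log w)^{O(1)}$ field operations~\cite{CK91}.

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
Let $\ell(a)$ be the weight of the edge underlying the arc $a$, and substitute $y^{\ell(a)}x_{a,i}$ for $x_{a,i}$ throughout. By Lemma~\ref{lem:cancel}, the coefficient of $y^j$ in $\Phi_{J,r}$ is then a nonzero polynomial if and only if some oriented Hamiltonian cycle of weight $j$ has an exact labeling. No tour weighs more than $w$.

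Run the algorithm for the general case, but evaluate (\ref{eq:main}) in the ring $F[y]/(y^{w+1})$. By the two facts above, a run takes $O^*(w2^{n-r})$ time. Output the least $j$ for which $y^j$ has a nonzero coefficient in some run, or $\infty$ if there is none.

The output is never below the optimum. Let $H$ be an optimal tour, and apply the argument of Section~\ref{sec:an} to $H$ and to the coefficient of $y^{\ell(H)}$. It shows that the output equals the optimum with probability at least $1-e^{-n}$, and that the total time is $O^*(w\,1.657^n)$.
\end{proof}

\end{document}
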